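\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Topological linearization at equilibria]
{On topological linearization at equilibria for semilinear parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hartman--Grobman theorem, and its extension to non-hyperbolic
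equilibria, for semilinear parabolic equations without a spectral gap
condition. On a full neighborhood of an equilibrium, the semiflow is
topologically conjugate to the product of the flow on a center manifold and a
linear saddle. At a hyperbolic or normally hyperbolic equilibrium it is
conjugate to its linearization. The result applies to reaction-diffusion
systems on arbitrary smooth bounded domains in two and three dimensions, on
closed manifolds of any dimension, and near travelling waves.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Grobman and Hartman \cite{Gro59,Har60} states that near a
hyperbolic equilibrium an ordinary differential equation becomes linear after
a continuous change of variables. By the reduction principle of
Shoshitaishvili \cite{Sho72} and Palmer \cite{Pal75}, the flow near an
arbitrary equilibrium is the product of the flow on a center manifold and a
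linear saddle. These theorems describe the whole local phase portrait.
Linearized stability, the saddle point property and convergence to normally
stable manifolds of equilibria all follow from them.

For parabolic equations these consequences are known in great generality,
see \cite{Hen81}. In particular, Pr\"uss, Simonett and Zacher \cite{PSZ09}
showed for quasilinear problems that a solution which stays close to a
normally hyperbolic equilibrium converges to a single equilibrium. Stable and
unstable foliations in that setting were constructed in \cite{PSW13}, and a
recent version of the stability result is given in \cite{MW26}. In this paper
we ask whether the local phase portrait itself is that of the linearization.

The obstacle is that a parabolic equation cannot be solved backwards. If
$\dot u+A_0u=F(u)$ has a sink at $0$, the classical linearizing map is
\begin{equation}\label{classical}
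h(u_0)=u_0-\int_{-\infty}^0e^{sA_0}F(u(s))\,ds ,
\end{equation}
where $u$ is the solution through $u_0$. Most states have no past, so this
formula is meaningless for them. On the other hand, the states which do have a
past are dense, and a conjugacy has to respect them. One therefore cannot
prescribe $h$ on a cross-section and continue it along orbits.

The classical proof works for invertible maps of Banach spaces
\cite{Pal68,Pug69} and for semilinear equations governed by a group
\cite{HP16}. For noninvertible maps there are partial linearization results
\cite{AG94}. The closest earlier results are those of Lu \cite{Lu91} for
scalar reaction-diffusion equations on an interval, and of Bates and Lu
\cite{BL94} for Cahn--Hilliard and phase-field equations. They rely on large
gaps in the spectrum, which allow the equation to be split along invariant
manifolds and foliations. For the Laplacian in dimension $n\ge2$ such gaps are
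in general not available; on a cube in $\R^3$ the gaps are bounded. To our
knowledge, no Hartman--Grobman theorem on a full neighborhood has been proved
without them, even for a scalar equation on a general planar domain.

Our purpose is to prove both the Hartman--Grobman theorem and the reduction
principle with no gap condition. We need neither a compact resolvent nor a
Lyapunov functional, and the linearization need not be self-adjoint. The main
restriction is that the nonlinearity maps the phase space into itself. Thus we
cover reaction-diffusion systems, but not nonlinearities containing
derivatives, and not the quasilinear problems of \cite{PSZ09}.

The idea is to give every state an artificial past, in which its high
frequencies may be arbitrarily large. Cutting these frequencies out of the
nonlinearity makes \eqref{classical} meaningful, but there is then no reason
for the extended equation to have backward uniqueness. We therefore first
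change variables so that the influence of frequency $j$ on a lower frequency
$k$ is of order $e^{-(j-k)T}$, for some fixed $T>0$. This is just what is
needed to offset the growth $e^{(j-k)t}$ of backward evolution for $t<T$. The
change of variables comes from a two-point boundary value problem in time, of
the kind introduced by Shil'nikov \cite{Shi67}. It is posed on a short
interval, and for this reason it needs no gap. In the new variables the
semiflow extends to a flow on a Fr\'echet space. To this flow we adapt the
classical decoupling argument of \cite{Pal75,KP90}.

In Section 2 we state the results for abstract equations. Section 3 contains
the change of variables, Section 4 the extension to a flow, and Section 5 the
construction of the conjugacy. Sections 6 and 7 treat reaction-diffusion
systems and travelling waves.

\section{Linearization for abstract semilinear problems}

Let $X$ be a real Hilbert space with norm $|\cdot|$, and let $B_\rho$ be the
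open ball of radius $\rho$ around $0$. Spectral notions refer to the
complexification. We consider
\begin{equation}\label{eq}
\dot u(t)+Au(t)=F(u(t)),
\end{equation}
where the equilibrium under study has been moved to the origin. Solutions are
understood to be continuous mild solutions. We assume:
\begin{itemize}
\item[{\bf(A)}] $A$ is a normal operator, and there is $c>0$ such that
$\re\lambda\ge0$ and $|\im\lambda|\le c(1+\re\lambda)$ for all
$\lambda\in\sigma(A)$.
\item[{\bf(F)}] $F\in C^{1,1}(V,X)$ for a neighborhood $V$ of $0$ in $X$, and
$F(0)=0$.
\end{itemize}
The linearization is $A_0=A-F'(0)$. We suppose in addition:
\begin{itemize}
\item[{\bf(S)}] $\sigma(A_0)\cap i\R$ is open and closed in $\sigma(A_0)$, and
its spectral subspace $X^c$ has finite dimension $m\ge0$.
\end{itemize}
Condition (S) is automatic if $A$ has compact resolvent. Since $A_0$ is
sectorial, we may fix $\eta>0$ such that
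\begin{equation}\label{eta}
\sigma(A_0)\cap\{0<|\re\lambda|\le2\eta\}=\emptyset .
\end{equation}
Let $\pi^c,\pi^s,\pi^u$ be the spectral projections for the parts of
$\sigma(A_0)$ with zero, positive and negative real part, and let
$X^l=\pi^lX$.

By a \emph{center manifold} we mean the graph $\cW$ of a Lipschitz map $\phi$
from an open neighborhood of $0$ in $X^c$ into $X^s\oplus X^u$, with
$\phi(0)=0$ and $\phi'(0)=0$, which has two further properties. Through each
point of $\cW$ passes a solution which lies in $\cW$ for a short time in both
directions, and $\cW$ contains all solutions on $\R$ that stay sufficiently
close to $0$. Our main result reads as follows.

\begin{theorem}\label{main}
Assume {\rm(A)}, {\rm(F)} and {\rm(S)}. Then there are a center manifold
$\cW$, an open neighborhood $U$ of $0$ in $X$, and a homeomorphism $h$ of $U$
onto an open neighborhood of $0$ in $\cW\times X^s\times X^u$, with $h(0)=0$,
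such that the following holds. A curve $u:[0,\tau]\to U$ is a solution of
\eqref{eq} if and only if
\[
h(u(t))=\big(w(t),\,e^{-tA_0}x_s,\,e^{-tA_0}x_u\big),\qquad t\in[0,\tau],
\]
for some $x_s\in X^s$, $x_u\in X^u$ and some solution $w$ of \eqref{eq} in
$\cW$.
\end{theorem}

The proof is given in Sections 3--5. In the situation of \cite{PSZ09} the
equation becomes completely linear.

\begin{corollary}\label{HG}
Assume {\rm(A)} and {\rm(F)}. Suppose that $0$ is hyperbolic, i.e.\
$\sigma(A_0)\cap i\R=\emptyset$, or that it is normally hyperbolic, i.e.
\begin{itemize}
\item[(i)] $0$ lies on a finite-dimensional $C^1$-manifold $\cE$ of equilibria,
\item[(ii)] the tangent space of $\cE$ at $0$ is $N(A_0)$,
\item[(iii)] $0$ is an isolated and semi-simple eigenvalue of $A_0$,
\item[(iv)] $\sigma(A_0)\cap i\R=\{0\}$.
\end{itemize}
Then there is a homeomorphism $h:U\to U'$ between open neighborhoods of $0$ in
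$X$, with $h(0)=0$, such that a curve $u:[0,\tau]\to U$ solves \eqref{eq} if
and only if
\[
h(u(t))=e^{-tA_0}h(u(0)),\qquad t\in[0,\tau].
\]
\end{corollary}

\begin{proof}
In the hyperbolic case $\cW=\{0\}$. In the other case (S) holds with
$X^c=N(A_0)$. Near $0$ we have $\cE\subset\cW$, and by (ii) the set $\pi^c\cE$
is a neighborhood of $0$ in $X^c$. Hence $\cW=\cE$ near $0$, and the flow on
$\cW$ is trivial, as is $e^{-tA_0}$ on $X^c$. It remains to identify $\cW$
with its projection to $X^c$.
\end{proof}

The proof of Theorem \ref{main} also yields a classification, see the end of
Section 5.

\begin{corollary}\label{index}
Let $A$ satisfy {\rm(A)} and have compact resolvent. Let $F_1,F_2$ satisfy
{\rm(F)}, and let $0$ be hyperbolic for both equations. Then the two semiflows
are topologically conjugate near $0$ if and only if their unstable spaces have
the same dimension.
\end{corollary}

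\begin{remarks}
(a) In Corollary \ref{HG}, a solution which stays in a small neighborhood of
$0$ is mapped to a bounded solution of the linear equation, and so it
converges to one equilibrium. This recovers the convergence statement of
\cite{PSZ09} for \eqref{eq}, although not the exponential rate.

(b) The conjugacy preserves time and is defined on a neighborhood in the
phase space, not only on an attractor or an invariant manifold.

(c) The boundedness of $F'(u)$ on $X$ is used in \eqref{K} below, where it
gives one length $T$ that serves all frequencies. We do not know whether
Theorem \ref{main} holds when $F$ loses derivatives.
\end{remarks}

\section{Reduction to normal form}

For $k=0,1,2,\dots$ let $P_k$ be the orthogonal spectral projection of $A$ for
the strip $\{k\le\re\lambda<k+1\}$. We put $Q_k=P_0+\dots+P_k$ and
$Q_k^\perp=I-Q_k$, and we write $z_k=P_kz$. By (A), the operator $A$ is
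bounded on $Q_kX$, and
\begin{equation}\label{semi}
\|e^{-sA}Q_k^\perp\|\le e^{-(k+1)s},\qquad
\|e^{sA}Q_k\|\le e^{(k+1)s},\qquad s\ge0 .
\end{equation}
After multiplying $F$ by a smooth cut-off function we may assume that $F$ is
defined on $X$, that $\|F'\|\le\ell$, and that $F'$ has Lipschitz constant
$M$. Let $S_t$ be the semiflow of this equation. We fix $T\in(0,1]$ with
$\ell\sqrt T\le1/10$ and set
\[
[z]_k=\sum_{j\ge k}e^{-(j-k)T}|Q_jz| .
\]
Constants $C$ may depend on $T$, but never on $k$. Note that
$[z]_k\le C|z|$.

\begin{proposition}\label{normal}
There are $\rho_0>0$, a bi-Lipschitz map $\Phi$ of an open neighborhood of $0$
onto $B_{\rho_0}$ with inverse $\Psi$, maps $G_k:B_{\rho_0}\to P_kX$, and
linear maps $G_k^\circ:X\to P_kX$, such that $\Phi(0)=0$, $G_k(0)=0$, and the
following hold.
\begin{itemize}
\item[(i)] If $u$ solves \eqref{eq} in $\Psi(B_{\rho_0})$, then $z=\Phi(u)$
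satisfies
\begin{equation}\label{nf}
\dot z_k+Az_k=G_k(z),\qquad k\ge0 .
\end{equation}
\item[(ii)] For $z,z'\in B_\rho$ and $\rho\le\rho_0$,
\[
|G_k^\circ z|\le C[z]_k,\qquad
|G_k(z)-G_k(z')-G_k^\circ(z-z')|\le C\rho\,[z-z']_k .
\]
\item[(iii)] $|S_T\Psi(z)-S_T\Psi(z')|\le C[z-z']_0$ for $z,z'\in B_{\rho_0}$.
\end{itemize}
The same holds for the linear equation $\dot u+A_0u=0$, with an automorphism
$\Phi^\circ$ of $X$ in place of $\Phi$ and with $G_k^\circ$ in place of $G_k$.
\end{proposition}

\begin{proof}
(a) We call a map $H$ between Banach spaces, defined near $0$, \emph{nearly
linear} if $H(0)=0$ and there is a linear map $H^\circ$ with
$\|H^\circ\|\le C$ such that $H-H^\circ$ has Lipschitz constant at most
$C\rho$ on the ball of radius $\rho$, for all small $\rho$. For families
indexed by $k$, the constant and the range of $\rho$ must not depend on $k$.

Compositions of nearly linear maps are nearly linear. If $H(p,v)$ is nearly
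linear and $\|H^\circ(0,\cdot)\|\le1/2$, then the equation $v=H(p,v)$ has a
unique small solution $v(p)$, which is Lipschitz in $p$. It is nearly linear,
because the solution $v^\circ(p)$ of $v=H^\circ(p,v)$ satisfies
\[
v(p)-v^\circ(p)=(I-H^\circ(0,\cdot))^{-1}(H-H^\circ)(p,v(p)).
\]
In particular, a nearly linear map with $\|H^\circ-I\|\le1/2$ has a nearly
linear local inverse.

Let $J=[0,T]$. By Duhamel's formula, $x\mapsto S_\cdot x$ is nearly linear
from $X$ to $C(J,X)$. For $\Gamma(u,v)=F(u)-F(u-v)$ we have
\begin{equation}\label{Gamma}
\begin{aligned}
&|\Gamma(u,v)-\Gamma(u',v')-F'(0)(v-v')|\\
&\qquad\le M|v|\,|u-u'|+M(|u'|+|v|+|v'|)\,|v-v'| ,
\end{aligned}
\end{equation}
and the same inequality holds with $F'(u)v$ in place of $\Gamma(u,v)$. In all
that follows, the linear part of an object is the corresponding object built
from $F'(0)$ in place of $F$. This will give the last assertion of the
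proposition.

\medskip\noindent
(b) For $f\in C(J,X)$ define
\[
\|f\|_k=\sup_{s\in J}e^{(k+1)s}|f(s)|,\qquad
\|f\|_{k,1}=\int_0^Te^{(k+1)s}|f(s)|\,ds,
\]
\[
(K_kf)(s)=\int_0^se^{-(s-\tau)A}Q_k^\perp f(\tau)\,d\tau
-\int_s^Te^{(\tau-s)A}Q_kf(\tau)\,d\tau .
\]
By \eqref{semi},
\begin{equation}\label{K}
\|K_kf\|_k\le\|f\|_{k,1}\le T\|f\|_k .
\end{equation}
Let $f(s,y)$ be continuous, with Lipschitz constant $\ell$ in $y$. For
$a\in Q_k^\perp X$ and $b\in Q_kX$, the problem
\begin{equation}\label{bvp}
\dot y+Ay=f(s,y),\qquad Q_k^\perp y(0)=a,\qquad Q_ky(T)=b,
\end{equation}
is equivalent to $y=e^{-sA}a+e^{(T-s)A}b+K_kf(\cdot,y)$. Since $\ell T\le1/10$,
it has a unique solution.

Take $a=0$, and apply this to \eqref{eq} and to its variational equation. We
find that $Q_kS_T:Q_kX\to Q_kX$ is a $C^1$-diffeomorphism. Hence for each
$x\in X$ there is exactly one $R_kx\in Q_kX$ with
\[
Q_kS_TR_kx=Q_kS_Tx .
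\]
By uniqueness,
\begin{equation}\label{nest}
R_jR_k=R_{\min(j,k)} .
\end{equation}

\medskip\noindent
(c) We define
\[
\Phi(x)=\sum_{k\ge0}P_kR_kx .
\]
To study this series let $u=S_\cdot x$, $y^k=S_\cdot R_kx$ and $v^k=u-y^k$.
Then
\begin{equation}\label{vk}
v^k=e^{-sA}Q_k^\perp x+K_k\Gamma(u,v^k).
\end{equation}
Let $\F$ be the space of sequences $(v^k)$ in $C(J,X)$ with finite norm
\[
\sup_k\|v^k\|_k+\Big(\sum_k\|v^k\|_{k,1}^2\Big)^{1/2}.
\]
By \eqref{K}, the operator $(K_k)$ has norm at most $T$ on $\F$. By
\eqref{Gamma}, the map $(u,(v^k))\mapsto(\Gamma(u,v^k))$ is nearly linear from
$C(J,X)\times\F$ to $\F$. Moreover $\|e^{-sA}Q_k^\perp x\|_k\le|x|$, and
\[
\sum_ke^{2(k+1)s}|e^{-sA}Q_k^\perp x|^2
\le\sum_k\sum_{j>k}e^{-2(j-k-1)s}|x_j|^2\le\frac{|x|^2}{1-e^{-2s}} .
\]
Minkowski's inequality therefore gives
\begin{equation}\label{sq}
\Big(\sum_k\|e^{-sA}Q_k^\perp x\|_{k,1}^2\Big)^{1/2}\le3\sqrt T\,|x| .
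\end{equation}
It follows from (a) that $x\mapsto(v^k)$ is nearly linear from $X$ to $\F$.

By \eqref{vk} we have $x_k-P_kR_kx=P_k(K_k\Gamma(u,v^k))(0)$. These vectors
are mutually orthogonal, and $|(K_kf)(0)|\le\|f\|_{k,1}$. Hence the series
converges and $\Phi$ is nearly linear. By \eqref{sq},
\[
\|\Phi^\circ-I\|\le\frac{3\ell\sqrt T}{1-\ell T}\le\frac13 .
\]
Thus $\Phi$ has a nearly linear local inverse $\Psi$. From \eqref{nest} we get
$\Phi(R_kx)=Q_k\Phi(x)$. As $|R_kx|\le C|x|$, this means that for small $x$
\begin{equation}\label{tri}
R_kx=\Psi(Q_kz),\qquad z=\Phi(x).
\end{equation}

\medskip\noindent
(d) Next we derive \eqref{nf}. Let $u$ be a solution, and put
$b(t)=Q_ku(t+T)$ and $\xi(t)=R_ku(t)$. The function $b$ is of class $C^1$,
with $\dot b=-Ab+Q_kF(u(t+T))$. Since $Q_kS_T\xi=b$, part (b) shows that $\xi$
is of class $C^1$ and that $Q_kS_T'(\xi)\dot\xi=\dot b$.

Fix $t$, and write $x=u(t)$ and $y^k=S_\cdot\xi$. As $\xi\in D(A)$, we have
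$\dot y^k(T)=S_T'(\xi)(F(\xi)-A\xi)$. On the other hand,
$Q_k\dot y^k(T)=-Ab+Q_kF(y^k(T))$. Therefore
\[
p^k(s):=S_s'(\xi)\big(\dot\xi+A\xi-F(\xi)\big)
\]
solves the following problem of type \eqref{bvp}:
\begin{equation}\label{pk}
\begin{gathered}
\dot p+Ap=F'(y^k)p,\qquad Q_k^\perp p(0)=-Q_k^\perp F(y^k(0)),\\
Q_kp(T)=Q_k\big(F(S_Tx)-F(y^k(T))\big).
\end{gathered}
\end{equation}
This problem determines $p^k$ in terms of $x=\Psi(z)$. Since $z_k=P_k\xi$, we
obtain \eqref{nf} with
\[
G_k(z)=P_k\big(F(y^k(0))+p^k(0)\big).
\]

\medskip\noindent
(e) Put $q^k=e^{(k+1)T}(S_Tx-y^k(T))$. Write \eqref{pk} as an integral
equation in the norm $\|\cdot\|_k$. The terminal datum enters with the factor
$e^{(k+1)T}$, and it equals $-Q_k\Gamma(y^k(T),-e^{-(k+1)T}q^k)$. By
\eqref{Gamma} and (a), the function $p^k$, and hence $G_k$, is a nearly linear
function of $(y^k,q^k)\in C(J,X)\times X$, uniformly in $k$.

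By \eqref{tri}, $y^k$ is a nearly linear function of $Q_kz$, and
$y^k\to S_\cdot x$ as $k\to\infty$. For $j\ge1$ let $d^j=y^j-y^{j-1}$. By
\eqref{nest}, $d^j$ is the function $v^{j-1}$ that belongs to the initial
value $R_jx=\Psi(Q_jz)$. So, by (c), $e^{jT}d^j(T)$ is a nearly linear
function of $Q_jz$, uniformly in $j$. Since
\[
q^k=\sum_{j>k}e^{-(j-k-1)T}\,e^{jT}d^j(T),
\]
the linear part of $q^k$ is bounded by $C[z]_k$. The difference of the values
of the remaining part at $z,z'\in B_\rho$ is bounded by $C\rho[z-z']_k$. This
proves (ii). Finally, (iii) follows from $S_Tx=y^0(T)+e^{-T}q^0$.
\end{proof}

\section{Extension to a flow}

Let $Z=\prod_{k\ge0}P_kX$, with the product topology. It contains $X$ and the
Hilbert spaces $Y_\sigma$ with norm
\[
|z|_\sigma=\Big(\sum_ke^{-2\sigma k}|z_k|^2\Big)^{1/2}.
\]
We abbreviate $Y=Y_{T/2}$. We have
$e^{-\sigma j}|Q_jz|\le\sum_{i\le j}e^{-\sigma(j-i)}e^{-\sigma i}|z_i|$ and
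$e^{-\sigma k}[z]_k=\sum_{j\ge k}e^{-(j-k)(T-\sigma)}e^{-\sigma j}|Q_jz|$.
Two applications of Young's inequality give
\begin{equation}\label{young}
\Big(\sum_ke^{-2\sigma k}[z]_k^2\Big)^{1/2}\le C|z|_\sigma,
\qquad T/4\le\sigma\le T/2 .
\end{equation}
For these $\sigma$, the map $G^\circ=(G_k^\circ)$ thus extends to a bounded
operator on $Y_\sigma$, and $G-G^\circ$ has Lipschitz constant at most $C\rho$
on $B_\rho$ with respect to $|\cdot|_\sigma$. Here $G=(G_k)$.

We shall choose a large even integer $N$ and a small $r\in(0,\rho_0/2)$. Until
they are fixed, constants do not depend on them. For $\beta\in\R$ let
$L_\beta$ be the space of measurable $f:\R\to Y$ with finite norm
$\|f\|_{L_\beta}=\operatorname{ess\,sup}e^{-\beta t}|f(t)|_Y$. Only the four
values $\beta=\pm\eta,\pm2\eta$ will occur.

\medskip\noindent
(a) \emph{The linearization in $Y$.} The operator $\cA=A-G^\circ$ generates an
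analytic semigroup $e^{-t\cA}$ on $Y$. By Proposition \ref{normal}(i) it agrees
on $X$ with $\Phi^\circ e^{-tA_0}(\Phi^\circ)^{-1}$. By Proposition
\ref{normal}(iii) and \eqref{young}, $e^{-T\cA}$ maps $Y$ boundedly into $X$.

Two products $ab$ and $ba$ of bounded operators have the same nonzero
spectrum, and their spectral projections for sets not containing $0$ have the
same rank. We apply this to $e^{-T\cA}:Y\to X$ and the embedding $X\to Y$, and
use the spectral mapping theorem for analytic semigroups. It follows that
$\cA$ satisfies \eqref{eta}, and that its center and unstable spaces have the
dimensions of $X^c$ and $X^u$. In particular, $\partial_t+\cA$ has a bounded
inverse $\tilde\cG_\beta$ on $L_\beta$.

Let $K=N/2>2\eta$. If $f\in L_\beta$ has values in $Q_K^\perp Y$, then
$p(t)=\int_{-\infty}^te^{-(t-s)A}f(s)\,ds$ satisfies
$\|p\|_{L_\beta}\le CN^{-1}\|f\|_{L_\beta}$ for large $N$, and
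$\tilde\cG_\beta f=p+\tilde\cG_\beta G^\circ p$. Hence
\begin{equation}\label{high}
\|\tilde\cG_\beta Q_K^\perp\|\le C/N .
\end{equation}

\medskip\noindent
(b) \emph{A linear model.} We set
\[
\Lambda=A-Q_NG^\circ Q_N=\cA+D_N,\qquad D_N=G^\circ-Q_NG^\circ Q_N .
\]
The operators $D_N$ are uniformly bounded on $Y_\sigma$. For $k\le K$ we have
$P_kD_Nz=G_k^\circ Q_N^\perp z$ and
$e^{-kT/2}[Q_N^\perp z]_k\le Ce^{-(N-k)T/2}|z|_Y$. Therefore
\begin{equation}\label{low}
\|Q_KD_N\|_{\cB(Y)}\le Ce^{-NT/4}.
\end{equation}
By \eqref{high} and \eqref{low}, $\|\tilde\cG_\beta D_N\|\le C/N$. For large
$N$, the operator $\partial_t+\cA+\theta D_N$ is thus invertible on $L_\beta$
for every $\theta\in[0,1]$. So $\cA+\theta D_N$ has no spectrum on the lines
$\re\lambda=\pm\eta,\pm2\eta$, and the spectral projections for the regions
between and outside these lines are continuous in $\theta$.

We conclude that $\sigma(\Lambda)$ consists of three parts, lying in
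$\{|\re\lambda|<\eta\}$, $\{\re\lambda>2\eta\}$ and $\{\re\lambda<-2\eta\}$.
Let $\Pi^c,\Pi^s,\Pi^u$ be their projections. The ranks of $\Pi^c$ and $\Pi^u$
are $m$ and $\dim X^u$. The inverse
$\cG_\beta=(I+\tilde\cG_\beta D_N)^{-1}\tilde\cG_\beta$ of
$\partial_t+\Lambda$ satisfies
\begin{equation}\label{green}
\|\cG_\beta\|\le C,\qquad\|\cG_\beta Q_K^\perp\|\le C/N .
\end{equation}

The operator $\Lambda$ is bounded on $Q_NX$ and equals $A$ on $P_kX$ for
$k>N$. Hence $\Pi^c$ and $\Pi^u$ have their ranges in $Q_NX$, all three
projections act continuously on $Z$ and on $X$, and $e^{-t\Lambda}$ is a group
on $Z$. For all real $t$ and $\sigma$, the operator $e^{t\Lambda}$ maps
$Y_\sigma$ into $Y_{\sigma+t}$, with norm locally bounded in $t$.

\medskip\noindent
(c) \emph{The cut-off.} Let $\vartheta$ be the continuous function which equals
$1$ on $[0,1]$, vanishes on $[2,\infty)$, and is affine in between. Define
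$\chi:Z\to X$ by
\[
\chi(z)_k=\vartheta(|Q_kz|/r)\,z_k .
\]
Then $|\chi(z)|\le2r$, and $\chi(z)=z$ if $|z|\le r$. Let $z,z'\in Z$, and let
$\vartheta_j,\vartheta_j'$ be the corresponding factors. For $j\le k$ we have
\[
|\chi(z)_j-\chi(z')_j|\le|z_j-z_j'|+\frac{|Q_k(z-z')|}{r}
\big(|z_j|1_{\{\vartheta_j>0\}}+|z_j'|1_{\{\vartheta_j'>0\}}\big).
\]
Hence $|Q_k(\chi(z)-\chi(z'))|\le5|Q_k(z-z')|$, and by \eqref{young}
\[
|\chi(z)-\chi(z')|_\sigma\le C|z-z'|_\sigma\qquad\text{if }z-z'\in Y_\sigma .
\]
Also, $\chi$ is continuous from $Z$ to $Y_\sigma$.

The \emph{extended equation} is
\begin{equation}\label{ext}
\dot z+\Lambda z=R(z),\qquad R(z)=(G-G^\circ)(\chi(z))+D_N\chi(z).
\end{equation}
A solution is a continuous curve in $Z$ which satisfies \eqref{ext}
componentwise. For $|z|\le r$, equation \eqref{ext} coincides with \eqref{nf}.
The map $R:Z\to Y_\sigma$ is continuous, and for $T/4\le\sigma\le T/2$
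\begin{equation}\label{R}
\begin{gathered}
\sup_k|P_kR(z)|\le Cr,\qquad |R(z)-R(z')|_\sigma\le C|z-z'|_\sigma,\\
|Q_K(R(z)-R(z'))|_Y\le C(r+e^{-NT/4})|z-z'|_Y .
\end{gathered}
\end{equation}
By \eqref{green} and \eqref{R} we can now fix $N$ and $r$ such that
\begin{equation}\label{contr}
\big\|\cG_\beta\big[1_I\,(R(z)-R(z'))\big]\big\|_{L_\beta}
\le\tfrac14\|1_I\,(z-z')\|_{L_\beta}
\end{equation}
for all intervals $I$ and all continuous curves $z,z'$ in $Z$ for which the
right-hand side is finite. We arrange that this also holds for
$R^\circ=D_N\chi$, the map which belongs to the linear equation. From now on
constants may depend on $N$ and $r$.

\begin{proposition}\label{flow}
Equation \eqref{ext} defines a continuous flow $\vp:\R\times Z\to Z$. A curve
$z:[a,b]\to B_r$ is an orbit segment of $\vp$ if and only if $\Psi\circ z$
solves \eqref{eq}.
\end{proposition}

\begin{proof}
Let $|t|\le T/8$ and write $z(t)=e^{-t\Lambda}(z(0)+\zeta(t))$. Then
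\eqref{ext} becomes
\[
\dot\zeta=e^{t\Lambda}R\big(e^{-t\Lambda}(z(0)+\zeta)\big),\qquad\zeta(0)=0 .
\]
By \eqref{R}, the $k$-th component of the right-hand side is bounded by
$Ce^{kT/8}$. So for every solution $\zeta$ is a $C^1$-curve in $Y_{3T/8}$, and
the right-hand side is continuous in $(t,z(0),\zeta)$ with values in that
space. It is also uniformly Lipschitz in $\zeta$. Indeed, $e^{-t\Lambda}$ maps
$Y_{3T/8}$ to $Y_\sigma$ with $\sigma=3T/8-t\in[T/4,T/2]$, the estimate
\eqref{R} holds for this $\sigma$, and $e^{t\Lambda}$ maps $Y_\sigma$ back to
$Y_{3T/8}$. The Picard--Lindel\"of theorem gives existence, uniqueness and
continuous dependence on $z(0)\in Z$ for $|t|\le T/8$, in both directions of
time. Iteration yields the flow.

If $\Psi\circ z$ is a solution, then $z$ is an orbit segment by Proposition
\ref{normal}(i). Conversely, let $z$ be an orbit segment in $B_r$, and let $u$
be the solution with $u(a)=\Psi(z(a))$. By uniqueness, $\Phi(u)=z$ as long as
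$|\Phi(u)|\le r$. Hence $\Phi(u)$ cannot reach $\partial B_r$ on $[a,b]$, and
$u=\Psi\circ z$.
\end{proof}

\section{Construction of the conjugacy}

To return from $Z$ to $X$ we use the following elementary fact.
\begin{equation}\label{tails}
\text{On }\{p\in Z:\ |p_k|\le C/k\text{ for }k>N\}
\text{ the topologies of $Z$ and $X$ coincide.}
\end{equation}
Growth conditions on orbits always refer to the norm of $Y$.

\begin{proof}[Proof of Theorem \ref{main}]
(a) For $z\in Z$ we define
\[
\begin{aligned}
H^s(z)&=\Pi^sz-\int_{-\infty}^0e^{t\Lambda}\Pi^sR(\vp_tz)\,dt,\\
H^u(z)&=\Pi^uz+\int_0^\infty e^{t\Lambda}\Pi^uR(\vp_tz)\,dt .
\end{aligned}
\]
By \eqref{R} and dominated convergence, the integrals are continuous functions
of $z\in Z$ with values in a set of the form \eqref{tails}. So $H^s$ and $H^u$
map $X$ continuously into $X$. By variation of constants,
$H^l(\vp_tz)=e^{-t\Lambda}H^l(z)$, and therefore
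\[
\Pi^l\vp_tz-e^{-t\Lambda}H^l(z)\ \text{ is bounded on }\R,\qquad l=s,u .
\]
Since the spectrum of $\Lambda$ on $\Pi^lY$ lies in $\{|\re\lambda|>2\eta\}$,
the vector $H^l(z)$ is the only element of $\Pi^lZ$ for which this difference
is $O(e^{\eta|t|})$, as $t\to-\infty$ if $l=s$, and as $t\to\infty$ if $l=u$.
As $R$ is bounded, we also have $\Pi^c\vp_tz=O(e^{\eta|t|})$ on $\R$.

\medskip\noindent
(b) Put $\beta_u=\eta$ and $\beta_s=-\eta$. We claim that for $z\in Z$ and
$a\in\Pi^lX$, $l\in\{s,u\}$, there is exactly one point $z\boxplus a\in Z$
such that
\begin{equation}\label{plus}
p(t):=\vp_t(z\boxplus a)-\vp_tz-e^{-t\Lambda}a\quad\text{belongs to }L_{\beta_l}.
\end{equation}
Indeed, this amounts to solving
\begin{equation}\label{fix}
p=\cG_{\beta_l}\big[R(\vp_\cdot z+e^{-\cdot\Lambda}a+p)-R(\vp_\cdot z)\big]
\end{equation}
in $L_{\beta_l}$. For $p=0$ the bracket is bounded by
$C\min(1,e^{2\beta_lt})$. This is because $R$ is bounded and Lipschitz, and
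$|e^{-t\Lambda}a|\le Ce^{2\beta_lt}|a|$ when $\beta_lt\le0$. By \eqref{contr},
equation \eqref{fix} is a contraction in $L_{\beta_l}$, which proves the
claim. It is also a contraction in $L_{2\beta_l}$, and
$\cG_{\beta_l}=\cG_{2\beta_l}$ on the intersection of the two spaces. Hence
$p\in L_{2\beta_l}$ as well.

We next show that $p(0)$ is a continuous function of
$(z,a)\in Z\times\Pi^lX$ with values in $X$. Let $(z^n,a^n)\to(z,a)$. Let
$b^n$ and $b$ be the brackets in \eqref{fix} formed with $(z^n,a^n)$ and
$(z,a)$, both with the same function $p$, the one belonging to $(z,a)$. Then
$b^n\to b$ locally uniformly in $t$, by Proposition \ref{flow}. Moreover
$|b^n(t)|_Y\le C\min(1,e^{2\beta_lt})$ uniformly in $n$. Thus $b^n\to b$ in
$L_{\beta_l}$, and by \eqref{contr} the fixed points converge. For $k>N$ we
have $p_k(0)=\int_{-\infty}^0e^{tA}P_kb(t)\,dt$, so that $|p_k(0)|\le C/k$.
Now \eqref{tails} applies. In particular, $z\boxplus a=z+a+p(0)$ defines a
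continuous map $X\times\Pi^lX\to X$.

By the uniqueness in \eqref{plus}, for $a,a'\in\Pi^lX$ we have
\begin{equation}\label{group}
\begin{gathered}
z\boxplus0=z,\qquad(z\boxplus a)\boxplus a'=z\boxplus(a+a'),\\
\vp_t(z\boxplus a)=(\vp_tz)\boxplus e^{-t\Lambda}a .
\end{gathered}
\end{equation}
The last identity holds for $t\ge0$, and for all $t$ if $l=u$. The
characterization of $H^l$ in (a) gives
\begin{equation}\label{shift}
\begin{aligned}
H^l(z\boxplus a)&=H^l(z)+a&&\text{for }a\in\Pi^lX,\\
H^u(z\boxplus a)&=H^u(z)&&\text{for }a\in\Pi^sX .
\end{aligned}
\end{equation}

\medskip\noindent
(c) Let $\cV=\{z\in Z:H^s(z)=0,\ H^u(z)=0\}$. This set is invariant under
$\vp$ and is contained in a set of the form \eqref{tails}. So $\cV\subset X$,
and $\vp$ is a continuous flow on $\cV$ in the topology of $X$. Define
\[
g:\cV\times\Pi^sX\times\Pi^uX\to X,\qquad
g(c,a_s,a_u)=(c\boxplus a_s)\boxplus a_u .
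\]
By \eqref{group} and \eqref{shift} this map is bijective. The preimage of
$z\in X$ is given by
\[
a_u=H^u(z),\qquad a_s=H^s\big(z\boxplus(-a_u)\big),\qquad
c=\big(z\boxplus(-a_u)\big)\boxplus(-a_s).
\]
Therefore $g$ is a homeomorphism, $g(0)=0$, and
\begin{equation}\label{conj}
\vp_t\,g(c,a_s,a_u)=g\big(\vp_tc,\,e^{-t\Lambda}a_s,\,e^{-t\Lambda}a_u\big),
\qquad t\ge0 .
\end{equation}

\medskip\noindent
(d) We show that $\cW=\Psi(\cV\cap B_\rho)$ is a center manifold if $\rho$ is
small. By (a), the orbits in $\cV$ are exactly the solutions of \eqref{ext}
which are $O(e^{\eta|t|})$ on $\R$. These are the solutions, in that growth
class, of
\[
z=e^{-t\Lambda}\xi+\cG_\eta\big[1_{(0,\infty)}R(z)\big]
+\cG_{-\eta}\big[1_{(-\infty,0)}R(z)\big],\qquad\xi\in\Pi^cX,
\]
and here $\xi=\Pi^cz(0)$. By \eqref{contr}, the right-hand side has Lipschitz
constant at most $1/2$ in the norm $\sup_te^{-\eta|t|}|z(t)|_Y$. Hence
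$\Pi^c:\cV\to\Pi^cX$ is a homeomorphism, and its inverse $\xi\mapsto c(\xi)$
satisfies
\begin{equation}\label{cm}
|\vp_tc(\xi)-\vp_tc(\xi')|_Y\le Ce^{\eta|t|}|\xi-\xi'| .
\end{equation}
By Proposition \ref{flow}, $\cW$ is locally invariant in both directions of
time and contains all small solutions on $\R$.

Fix $L>0$. If $\xi,\xi'$ are small, depending on $L$, then
$u(t)=\Psi(\vp_tc(\xi))$ and $u'(t)=\Psi(\vp_tc(\xi'))$ are small solutions of
\eqref{eq} on $[-L-T,L]$. By Proposition \ref{normal}(iii), \eqref{young} and
\eqref{cm}, their difference $v$ satisfies
\[
|v(t)|\le Ce^{\eta|t|}|\xi-\xi'|\le Ce^{\eta|t|}|v(0)|,\qquad|t|\le L,
\]
with $C$ independent of $L$. We apply variation of constants with respect to
$A_0$, to $\pi^sv$ on $[-L,0]$ and to $\pi^uv$ on $[0,L]$. This gives
\[
|(I-\pi^c)v(0)|\le\big(Ce^{-\eta L}+o(1)\big)|v(0)|\qquad
\text{as }\xi,\xi'\to0 .
\]
Since $L$ is arbitrary, $\cW$ is near $0$ the graph over $\pi^c\cW$ of a map
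whose Lipschitz constant tends to $0$ at the origin. The set $\pi^c\cW$ is
open in $X^c$ by invariance of domain, because $\dim\Pi^cX=m$.

\medskip\noindent
(e) It remains to replace $\Lambda$ by $A_0$. We apply the whole construction
to the linear equation, with the same $T$, $N$ and $r$, and hence with the
same $\Lambda$. In this step $\vp$, $H^l$ and $\boxplus$ refer to
\eqref{ext} with $R^\circ$ in place of $R$. Let
\[
\cV^l=\{0\boxplus a:a\in\Pi^lX\},\qquad l=s,u .
\]
The map $a\mapsto0\boxplus a$ is a homeomorphism onto $\cV^l$, with inverse
$H^l$, and it conjugates $e^{-t\Lambda}$ to $\vp_t$. We claim that $\cV^l$ and
$\Phi^\circ X^l$ coincide near $0$. Let $I_s=[0,\infty)$ and
$I_u=(-\infty,0]$.

Let $z=0\boxplus a$ be small. Then $a$ is small, so on $I_l$ the orbit
$\vp_tz=0\boxplus e^{-t\Lambda}a$ stays in $B_r$ and tends to $0$ in $X$. By
Proposition \ref{flow} it is the image under $\Phi^\circ$ of a solution of
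$\dot u+A_0u=0$. No nonzero solution in $X^c$ tends to $0$ in either direction
of time. Hence $z\in\Phi^\circ X^l$.

Conversely, let $z\in\Phi^\circ X^l$ be small. By Proposition \ref{flow},
$\vp_tz=O(e^{-2\eta|t|})$ on $I_l$. Put $\tilde z=z\boxplus(-H^l(z))$. By
\eqref{plus}, $\vp_t\tilde z=O(e^{-\eta|t|})$ on $I_l$. On the opposite
half-line $\Pi^l\vp_t\tilde z$ is bounded, since $H^l(\tilde z)=0$. The other
two components are $O(e^{\eta|t|})$ there, since $R^\circ$ is bounded. Thus
$\vp_\cdot\tilde z\in L_{\beta_l}$, and the uniqueness in \eqref{plus} gives
$\tilde z=0\boxplus0=0$. So $z=0\boxplus H^l(z)\in\cV^l$, and the claim is
proved.

Consequently $\kappa_l(a)=(\Phi^\circ)^{-1}(0\boxplus a)$ is a homeomorphism
between neighborhoods of $0$ in $\Pi^lX$ and in $X^l$. By Proposition
\ref{flow}, it maps small orbit segments of $e^{-t\Lambda}$ to orbit segments
of $e^{-tA_0}$, and conversely.

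\medskip\noindent
(f) With the map $g$ from (c) for the nonlinear equation, we set
\[
h=(\Psi\times\kappa_s\times\kappa_u)\circ g^{-1}\circ\Phi
\]
on a sufficiently small open neighborhood $U$ of $0$. The assertion follows
from Proposition \ref{flow}, \eqref{conj}, (d) and (e).
\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
Here $\cV=\{0\}$, so by \eqref{conj} each semiflow is locally conjugate to its
model $e^{-t\Lambda}$ on $X$. We may use the same $N$ for both equations. The
two models then agree on $Q_N^\perp X$. On the finite-dimensional space $Q_NX$
they are hyperbolic linear flows, whose unstable dimensions are those of the
two equilibria. If these dimensions are equal, the two linear flows are
topologically conjugate, by the classical theorem for linear differential
equations. Conversely, a conjugacy preserves the set of points which have a
small backward orbit on $(-\infty,0]$. By Corollary \ref{HG}, this set is near
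$0$ a manifold of dimension $\dim X^u$.
\end{proof}

\section{Reaction-diffusion systems}

Let $D$ be a diagonal $d\times d$ matrix with positive entries, and consider
\begin{equation}\label{rd}
\partial_tu-D\Delta u=f(x,u)\quad\text{in }\Omega,\qquad u(t,x)\in\R^d,
\end{equation}
in one of the following settings.
\begin{itemize}
\item[(a)] $\Omega\subset\R^n$ is a smooth bounded domain, $n\le3$,
$f\in C^4(\overline\Omega\times\R^d,\R^d)$, and $u=0$ on $\partial\Omega$. We
take $X=H^2\cap H^1_0(\Omega,\R^d)$.
\item[(b)] $\Omega$ and $f$ are as in (a), $f$ does not depend on $x$, and
$\partial_\nu u=0$ on $\partial\Omega$. We take
$X=\{v\in H^2(\Omega,\R^d):\partial_\nu v=0\}$.
\item[(c)] $\Omega$ is a closed Riemannian manifold of any dimension $n$, and
$f$ is smooth. We take $X=H^s(\Omega,\R^d)$ with $s>n/2$.
\end{itemize}
We equip $X$ with the norm $|(1-\Delta)^{s/2}v|_{L_2}$, where $s=2$ in (a) and
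(b). Then $A=-D\Delta$ is self-adjoint and nonnegative in $X$ and has compact
resolvent.

Let $u_*\in X$ be an equilibrium. The difference $v=u-u_*$ solves \eqref{eq}
with
\[
F(v)=f(\cdot,u_*+v)-f(\cdot,u_*).
\]
In each case $H^s$ is an algebra of continuous functions, and
$v\mapsto\partial_uf(\cdot,u_*+v)$ is Lipschitz on bounded subsets of $H^s$.
In (a), $F(v)$ vanishes on $\partial\Omega$. In (b), the chain rule gives
$\partial_\nu F(v)=0$. Hence (A), (F) and (S) hold, with
$A_0=-D\Delta-\partial_uf(\cdot,u_*)$, and we obtain the following result.

\begin{theorem}
In each of the settings {\rm(a)--(c)}, and at every equilibrium $u_*$, the
semiflow of \eqref{rd} is topologically conjugate, on a neighborhood of $u_*$
in $X$, to the product of the flow on a center manifold and the semigroup
$e^{-tA_0}$ on $X^s\times X^u$. If $u_*$ is hyperbolic or normally hyperbolic,
it is locally conjugate to $e^{-tA_0}$ on $X$. For fixed $\Omega$, $D$ and
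boundary condition, the local conjugacy class of a hyperbolic equilibrium is
determined by its Morse index.
\end{theorem}

\section{Travelling waves}

Our hypotheses allow continuous spectrum. Consider
\[
u_t=Du_{xx}+f(u),\qquad x\in\R,
\]
with $D$ as above and $f\in C^3(\R^d,\R^d)$. Let $u=w(x+Vt)$ be a bounded
travelling wave with $0\ne w'\in H^1(\R,\R^d)$. In the variable $y=x+Vt$, the
difference $v=u-w$ solves \eqref{eq} in $X=H^1(\R,\R^d)$ with
\[
A=-D\partial_y^2+V\partial_y,\qquad F(v)=f(w+v)-f(w).
\]
The operator $A$ is a diagonal Fourier multiplier. It is therefore normal, and
its spectrum lies on finitely many parabolas, so (A) holds. Condition (F)
holds because $H^1(\R)$ is an algebra and $w\in W^1_\infty$. The functions
$w(\cdot+\alpha)-w$, $\alpha\in\R$, form a $C^1$-curve of equilibria with
tangent $w'$ at $\alpha=0$. Corollary \ref{HG} thus gives the following.

\begin{theorem}
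Suppose that $0$ is an isolated and algebraically simple eigenvalue of
$A_0=A-f'(w)$, and that $A_0$ has no other spectrum on $i\R$. Then, in the
moving frame, the semiflow is topologically conjugate to $e^{-tA_0}$ on a
neighborhood of the wave in $w+H^1(\R,\R^d)$.
\end{theorem}

The wave need not be stable. A stable example is the front of the Huxley
equation, where $d=1$ and $f(u)=u(1-u)(u-a)$ with $0<a<1/2$. The spectral
hypothesis is verified in $L_2(\R)$ in \cite[Section 5.4]{Hen81} and
\cite[Section 5]{PSZ09}. It carries over to $H^1(\R)$, which is an
interpolation space between $L_2(\R)$ and the domain of $A_0$ in $L_2(\R)$.

\begin{thebibliography}{99}

\bibitem{AG94} B.~Aulbach, B.~M.~Garay, Partial linearization for
noninvertible mappings. \emph{Z. Angew. Math. Phys.} 45 (1994), 505--542.

\bibitem{BL94} P.~W.~Bates, K.~Lu, A Hartman--Grobman theorem for the
Cahn--Hilliard and phase-field equations. \emph{J. Dynam. Differential
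Equations} 6 (1994), 101--145.

\bibitem{Gro59} D.~M.~Grobman, Homeomorphism of systems of differential
equations. \emph{Dokl. Akad. Nauk SSSR} 128 (1959), 880--881.

\bibitem{Har60} P.~Hartman, A lemma in the theory of structural stability of
differential equations. \emph{Proc. Amer. Math. Soc.} 11 (1960), 610--620.

\bibitem{HP16} M.-L.~Hein, J.~Pr\"uss, The Hartman--Grobman theorem for
semilinear hyperbolic evolution equations. \emph{J. Differential Equations}
261 (2016), 4709--4727.

\bibitem{Hen81} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic
Equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{KP90} U.~Kirchgraber, K.~J.~Palmer, \emph{Geometry in the
Neighborhood of Invariant Manifolds of Maps and Flows and Linearization}.
Pitman Res. Notes Math. 233, Longman, 1990.

\bibitem{Lu91} K.~Lu, A Hartman--Grobman theorem for scalar reaction-diffusion
equations. \emph{J. Differential Equations} 93 (1991), 364--394.

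\bibitem{MW26} B.-V.~Matioc, C.~Walker, Linearized stability of non-isolated
equilibria of quasilinear parabolic problems in interpolation spaces.
arXiv:2603.03833.

\bibitem{Pal68} J.~Palis, On the local structure of hyperbolic points in
Banach spaces. \emph{An. Acad. Brasil. Ci.} 40 (1968), 263--266.

\bibitem{Pal75} K.~J.~Palmer, Linearization near an integral manifold.
\emph{J. Math. Anal. Appl.} 51 (1975), 243--255.

\bibitem{PSW13} J.~Pr\"uss, G.~Simonett, M.~Wilke, Invariant foliations near
normally hyperbolic equilibria for quasilinear parabolic problems.
\emph{Adv. Nonlinear Stud.} 13 (2013), 231--243.

\bibitem{PSZ09} J.~Pr\"uss, G.~Simonett, R.~Zacher, On convergence of
solutions to equilibria for quasilinear parabolic problems.
\emph{J. Differential Equations} 246 (2009), 3902--3931.

\bibitem{Pug69} C.~Pugh, On a theorem of P.~Hartman. \emph{Amer. J. Math.} 91
(1969), 363--367.

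\bibitem{Shi67} L.~P.~Shil'nikov, On a Poincar\'e--Birkhoff problem.
\emph{Math. USSR-Sb.} 3 (1967), 353--371.

\bibitem{Sho72} A.~N.~Shoshitaishvili, Bifurcations of topological type at
singular points of parametrized vector fields. \emph{Funct. Anal. Appl.} 6
(1972), 169--170.

\end{thebibliography}

\end{document}
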